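\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\rr{\mathbb R}
\def\PP{\mathbb P}
\def\rI{\mathrm{I}}
\def\ri{\mathrm{i}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\la{\lambda}
\def\ve{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Random forests in graphs of treewidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two edges of a weighted random forest are negatively correlated in every graph of treewidth at most three. The inequality survives when arbitrary graphs are attached along triangles. This settles a new case of the conjecture of Kahn, Pemantle and Grimmett--Winkler, which remains open in general.

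We deduce the result from a monotonicity theorem for edge ``probabilities'' that are allowed to exceed one. It follows that the forest polynomials of these graphs are G\aa rding polynomials, and that their numbers of $k$-edge forests obey constraints beyond Mason's inequalities. The proof propagates a cubic inequality for three vertices through a tree decomposition, by means of explicit Hermitian matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
Two quadratic inequalities have long been expected of the forests in a graph. One says that the numbers of forests with $k$ edges form a log-concave sequence. The other says that two edges of a random forest are negatively correlated. They were often studied together, and the second was proposed as a route to the first \cite{Pem,Wag}.

The first is now a theorem for all matroids \cite{AHK,ALOV,BH}. Chan and Pak \cite{CP} reproved it by linear algebra, refined it, and asked how far such inequalities can be pushed. The second is false for general matroids, so its proof has to use something that only graphs have.

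We do not prove the second inequality in full. We prove it for all graphs of treewidth at most three, with arbitrary weights, as a consequence of a stronger property that also has something to say about the first.

\subsection{Random forests}
Throughout, $G=(V,E)$ is a finite graph without loops; parallel edges are allowed. A \emph{forest} is an acyclic set $F\subseteq E$. Given weights $w:E\to\rr_{>0}$, the \emph{random forest} takes the value $F$ with probability proportional to $w(F):=\prod_{e\in F}w_e$.

\begin{conj}[Negative correlation for forests, \cite{Kahn,Pem,GW,SW}]\label{conj:NC}
For every graph $G$, all positive weights, and all distinct edges $e,f$, we have:
\begin{equation}\label{eq:NC}\tag{NC}
\PP(e,f\in F)\ \le\ \PP(e\in F)\cdot\PP(f\in F).
\end{equation}
\end{conj}

Here are the two earlier results closest to ours. See $\S$\ref{ss:hist-NC} for others.

\begin{thm}[Series-parallel graphs, \cite{SW,Wag}]\label{t:SP}
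Inequality \eqref{eq:NC} holds if $G$ has treewidth at most two.
\end{thm}

\begin{thm}[Adjacent edges, {\cite[Thm~1.2]{Pur}}]\label{t:adj}
Inequality \eqref{eq:NC} holds if $e$ and $f$ share a vertex.
\end{thm}

\subsection{Treewidth three}
A \emph{$3$-tree} is a graph built from a triangle by repeatedly adding a vertex and joining it to the three vertices of an existing triangle. A graph has \emph{treewidth at most three} if its underlying simple graph is a subgraph of a $3$-tree.

\begin{thm}[Negative correlation in treewidth three, first main theorem]\label{t:main}
Let $G$ have treewidth at most three. Then \eqref{eq:NC} holds for all positive weights and all distinct edges $e,f$.
\end{thm}

\begin{ex}
The theorem covers wheels and all other Halin graphs, the graphs of stacked $3$-polytopes, the $3\times n$ grids, the graphs $K_{3,n}$, and the cube, see \cite{Bod}. In particular, it covers $3$-connected graphs of any size, and pairs of edges at any distance.
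\end{ex}

\subsection{Attachments}
Only the part of the graph between $e$ and $f$ needs to be thin. We say that $G$ is \emph{built on a $3$-tree} $K$ if it is an edge-disjoint union $G_0\cup G_1\cup\dots\cup G_\ell$ such that:
\begin{itemize}
\item $G_0$ has vertex set $V(K)$, and each of its edges joins two vertices adjacent in $K$;
\item for $i\ge1$, the vertices of $G_i$ that lie in $K$ form a triangle of $K$;
\item no vertex outside $K$ lies in two of the graphs $G_i$.
\end{itemize}
The edges of $G_0$ are the \emph{core edges}. The graphs $G_1,\dots,G_\ell$ are the \emph{attachments}, and are otherwise unrestricted.

\begin{thm}[Negative correlation with attachments]\label{t:attach}
Let $G$ be built on a $3$-tree. Then \eqref{eq:NC} holds for all positive weights and all distinct core edges $e,f$.
\end{thm}

\subsection{Outside the unit cube}
For $p\in\rr^E$, define
\begin{equation}\label{eq:Z}
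\mu_p(F):=\prod_{e\in F}p_e\prod_{e\notin F}(1-p_e),\qquad Z_G(p):=\sum_{F\text{ a forest}}\mu_p(F).
\end{equation}
On $[0,1]^E$, the polynomial $Z_G$ is the probability that bond percolation has no cycle. Conditioning on this event gives the random forest with $w_e=p_e/(1-p_e)$. Naturally, $Z_G$ is nonincreasing on the cube. Outside the cube, the terms of \eqref{eq:Z} have both signs.

Let $\Omega_G$ be the connected component of the origin in $\{p\in\rr_{\ge0}^E: Z_G(p)>0\}$. For example, if $G$ is a cycle, then $\Omega_G$ is the unbounded region $\prod_e p_e<1$.

\begin{thm}[Monotonicity outside the cube, second main theorem]\label{t:mono}
Let $G$ have treewidth at most three. Then $\partial Z_G/\partial p_e\le 0$ on $\Omega_G$, for every edge $e$. Moreover, if $p\in\Omega_G$ and $0\le p'\le p$, then $p'\in\Omega_G$.
\end{thm}

Following Fang and Ma \cite{FM}, a multiaffine real polynomial $Q$ is called \emph{G\aa rding} if some connected component of $\{Q>0\}$ is closed under adding nonnegative vectors. They proved the next statement for series-parallel graphs.

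\begin{cor}[G\aa rding property]\label{c:Gar}
Let $G$ have treewidth at most three. Then $Q_G(z):=\sum_F\prod_{e\notin F}z_e$, where the sum is over all forests, is a G\aa rding polynomial.
\end{cor}

\subsection{Back to log-concavity}
Let $m=|E|$, let $\rI(k)$ be the number of forests with $k$ edges, and let $\ri(k):=\rI(k)/\binom mk$. The strongest of Mason's inequalities says that $\ri(k)$ is log-concave \cite{ALOV,BH}, see also \cite[Thm~1.3]{CP}. Together with the structure theorem of \cite{FM}, Corollary~\ref{c:Gar} gives a model for this sequence.

\begin{cor}[Order statistics formula]\label{c:order}
Let $G$ have treewidth at most three. There are numbers $0=\theta_1\le\theta_2\le\dots\le\theta_m\le1$ such that
\[
\ri(k)\ =\ \PP\big(U_{j:k}\ge\theta_j\ \text{ for all }\ 1\le j\le k\big)\qquad\text{for every }\ 1\le k\le m,
\]
where $U_{1:k}\le\dots\le U_{k:k}$ are the order statistics of $k$ independent uniform points in $[0,1]$.
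\end{cor}

Log-concavity does not imply such a formula. For instance, the formula gives $\ri(2)=1-\theta_2^2$ and $\ri(3)\le\ri(2)^2-\theta_2^2(1-\theta_2)^2$.

\subsection{Summary of implications}
Everything is derived from one technical statement, Proposition~\ref{p:path}:
\[
\text{Prop.~\ref{p:path}}\Rightarrow\text{Thm~\ref{t:attach}}\Rightarrow\text{Thm~\ref{t:main}}\Rightarrow\text{Thm~\ref{t:SP}},
\]
\[
\text{Prop.~\ref{p:path}}\Rightarrow\text{Thm~\ref{t:mono}}\Rightarrow\text{Cor.~\ref{c:Gar}}\Rightarrow\text{Cor.~\ref{c:order}}.
\]
To our knowledge, all of these are new except for Theorem~\ref{t:SP}.

\subsection{Proof ideas}
Delete $e$, and raise $p_f$ past $1$ until $Z$ vanishes. Inequality \eqref{eq:NC} says that at this moment, the total signed weight of the forests joining the ends of $e$ is still nonnegative. This turns a statement about four vertices into a statement about two, at the price of giving up positive weights.

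To run an induction, we record how the signed forests of a subgraph connect three boundary vertices. Our hypothesis is the cubic inequality
\[
N_{123}^2\,Z\ \le\ N_{12}\,N_{13}\,N_{23},
\]
where $N_S$ is the total weight of the forests in which $S$ is connected. We show that it is preserved when subgraphs are glued in a ring around a common vertex. For this, each subgraph is replaced by three signed stars. A ring of stars has only one cycle, which makes its forest polynomial an exact Hermitian determinant. Creating the common vertex then amounts to taking a Schur complement, and the resulting polynomial is stable.

\subsection{Paper structure}
Section~\ref{s:def} fixes notation, and Section~\ref{s:three} treats three boundary vertices. Rings of stars are computed in Section~\ref{s:ring}. The gluing theorem is proved in Section~\ref{s:wheel}, and the results above in Section~\ref{s:proof}. We close with historical remarks and open problems.

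\section{Definitions and notation}\label{s:def}

\subsection{Polynomials and matrices}
For variables $h=(h_a)$ and a set $B$, write $h(B):=\sum_{a\in B}h_a$ and $\partial_B:=\prod_{a\in B}\partial/\partial h_a$. We always write $H$ for the diagonal matrix with entries $h_a$.

A real polynomial is \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. We use the following standard facts, see \cite{Wag2}.
\begin{itemize}
\item If $M$ is Hermitian, then $\det(M+H)$ is stable.
\item Setting a variable to a real number, or applying $1-w\,\partial_a\partial_b$ with $w\ge0$, takes a stable polynomial to a stable polynomial or to zero \cite{LS}.
\item A multiaffine stable polynomial $g$ satisfies $\partial_ag\,\partial_bg\ge g\,\partial_a\partial_bg$ at all real points \cite[Thm~5.6]{Bra}.
\end{itemize}
We also use \emph{Fischer's inequality}: the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks.

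\subsection{States}
A \emph{state} on a finite set $T$ of \emph{terminals} is a real function $x$ on the set partitions of $T$. Define
\[
Z_x(h):=\sum_\pi x(\pi)\prod_{B\in\pi}\big(1+h(B)\big),\qquad Z(x):=Z_x(0).
\]
For $S\subseteq T$, let $N_S(x)$ be the sum of $x(\pi)$ over the partitions in which $S$ lies in a single block. A state is \emph{normalized} if $Z(x)=1$. The \emph{trivial} state is the indicator of the partition into singletons. The \emph{restriction} of $x$ to $T'\subseteq T$ is its pushforward under restriction of partitions. On $Z_x(h)$, this sets the variables outside $T'$ to zero.

A graph $G$ with weights $p\in\rr^E$ has a state on every $T\subseteq V$. Its value at $\pi$ is the sum of $\mu_p(F)$ over the forests whose components induce $\pi$ on $T$. Thus $Z(x)=Z_G(p)$. For an edge $e=ab$, the definitions give
\begin{equation}\label{eq:del}
Z_G\ =\ Z_{G-e}-p_e\,N_{ab}(G-e).
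\end{equation}

\subsection{Gluing}
Let $x^1,\dots,x^k$ be states on sets $T_1,\dots,T_k$, which may overlap. Given a partition $\pi_j$ of each $T_j$, place a tree on every block of every $\pi_j$, using new edges each time. Call $(\pi_1,\dots,\pi_k)$ \emph{acyclic} if the resulting multigraph is a forest. This does not depend on the trees chosen. The \emph{gluing} of the $x^j$ is the state on $\bigcup_jT_j$ whose value at $\pi$ is the sum of $\prod_jx^j(\pi_j)$ over the acyclic tuples with join $\pi$.

Gluing is multilinear, and it can be done in stages. If edge-disjoint graphs meet only in their terminals, then the state of their union is the gluing of their states.

\section{Three terminals}\label{s:three}

\subsection{Admissible states}
A state on $\{1,2,3\}$ is determined by the five numbers $Z,N_{12},N_{13},N_{23},N_{123}$, and these can be prescribed arbitrarily. Let
\[
D:=N_{12}N_{13}N_{23}-N_{123}^2Z.
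\]

\begin{definition}
A state on three terminals is \emph{admissible} if
\begin{equation}\label{eq:Adm}\tag{Adm}
Z>0,\qquad N_{12},\,N_{13},\,N_{23}\ge0,\qquad D\ge0.
\end{equation}
It is \emph{strictly admissible} if all these inequalities are strict.
\end{definition}

Note that an admissible state may take negative values.

\begin{lemma}\label{l:stable-adm}
If $Z(x)>0$ and $Z_x(h)$ is stable, then every restriction of $x$ to three terminals is admissible.
\end{lemma}

\begin{proof}
We may assume that $x$ is a normalized state on $\{1,2,3\}$. Then
\[
Z_x(h)=1+\sum_ih_i+\sum_{i<j}(1-N_{ij})h_ih_j+\Big(1-\sum_{i<j}N_{ij}+2N_{123}\Big)h_1h_2h_3 .
\]
With $q=h_3/(1+h_3)$, this gives
\[
\partial_1Z_x\,\partial_2Z_x-Z_x\,\partial_1\partial_2Z_x=(1+h_3)^2\big(N_{12}-2qN_{123}+q^2N_{13}N_{23}\big).
\]
Hence the last factor is nonnegative for all $q\ne1$, and so for all real $q$. Taking $q=0$ gives $N_{12}\ge0$, and the other pairs are symmetric. The discriminant gives $D\ge0$.
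\end{proof}

\subsection{Nonnegative weights}
For a graph with weights $w\ge0$ and weighted Laplacian $L$, let
\[
\Phi(h):=\sum_Fw(F)\prod_C\big(1+h(C)\big),
\]
where $C$ runs over the vertex sets of the components of $(V,F)$. The next lemma is known, see \cite[Thm~3.2 and Lemma~5.1]{Pur}. We include a proof since the formula is needed again in Section~\ref{s:ring}.

\begin{lemma}\label{l:Phi}
We have
\begin{equation}\label{eq:Phi}
\Phi(h)=\prod_{e=ab\in E}\big(1-w_e\,\partial_a\partial_b\big)\ \det(I+L+H).
\end{equation}
Consequently, a graph with weights $p\in[0,1)^E$ has an admissible state on any three vertices.
\end{lemma}

\begin{proof}
By the matrix-tree theorem, $\det(I+L+H)=\sum_Fw(F)\prod_C(|C|+h(C))$. This is multiaffine, so the operator in \eqref{eq:Phi} expands as a sum over matchings $M$. Applying $\partial_{V(M)}$ retains the forests $F$ in which the vertices of $M$ lie in distinct components, and removes the factors of those components. Such pairs $(F,M)$ correspond to forests $F\cup M$ with at most one marked edge in each component, and every mark has sign $-1$. A component $C$ therefore contributes $|C|+h(C)-(|C|-1)=1+h(C)$. This proves \eqref{eq:Phi}.

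It follows that $\Phi$ is stable. For $w_e=p_e/(1-p_e)$, it is a positive multiple of $Z_x(h)$, where $x$ is the state of the graph on $V$. Now apply Lemma~\ref{l:stable-adm}.
\end{proof}

\subsection{Tripods}
For real numbers $r,\xi,\eta$, the \emph{tripod} $\tau(r,\xi,\eta)$ on an ordered triple $(u,v,o)$ is the normalized state with
\[
N_{uv}=r^2,\qquad N_{uo}=\xi^2,\qquad N_{vo}=\eta^2,\qquad N_{uvo}=r\xi\eta .
\]
The tripods are exactly the normalized admissible states with $D=0$. The star with leaves $u,v,o$ and weights $p_u,p_v,p_o\ge0$ has the state
\begin{equation}\label{eq:star}
\tau\big(\sqrt{p_up_v},\,\sqrt{p_up_o},\,\sqrt{p_vp_o}\big).
\end{equation}
We now show that one more edge suffices to reach the interior.

\begin{lemma}[Edge removal]\label{l:remove}
Let $x$ be a normalized strictly admissible state on $\{1,2,3\}$ with $N_{12}(x)<1$. There are a number $p\in[0,1)$ and a tripod $y$, both continuous in $x$, such that $pN_{12}(y)<1$, and the gluing of $y$ with an edge $12$ of weight $p$ equals
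\[
\big(1-pN_{12}(y)\big)\cdot x .
\]
If $x$ tends to the trivial state, then $p\to0$ and $y$ tends to the trivial state.
\end{lemma}

\begin{proof}
Write $x_0,x_1,x_2,x_3,x_*$ for the values of $x$ at $1|2|3$, $1|23$, $2|13$, $3|12$, $123$, respectively. Let
\[
s:=N_{12}(x)=x_3+x_*,\qquad \sigma:=x_1+x_2,\qquad J(x):=\sigma x_3-x_0x_* .
\]
Expanding the definition of $D$ gives an identity valid for all states:
\begin{equation}\label{eq:DJ}
D(x)=x_1x_2\,N_{12}(x)+x_*\,J(x).
\end{equation}
Abbreviate $D=D(x)$ and $J=J(x)$, and set
\[
p:=\frac{sD}{D+J^2}\ \in\ (0,s].
\]
Gluing an edge $12$ of weight $p$ to a state $z$ produces $x$ if and only if
\[
x_i=(1-p)z_i\ \ (i=0,1,2),\qquad x_3=(1-p)z_3+pz_0,\qquad x_*=(1-p)z_*+p(z_1+z_2).
\]
Since $p<1$, these equations have a unique solution $z$. It satisfies
\[
N_{12}(z)=\frac{s-p}{(1-p)^2},\qquad z_*=\frac{(1-p)x_*-p\sigma}{(1-p)^2},\qquad J(z)=\frac{J}{(1-p)^2},
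\]
and $Z(z)=1+pN_{12}(z)\ge1$. By \eqref{eq:DJ},
\[
(1-p)^4D(z)=D-p\big(x_1x_2+(x_*+\sigma)J\big).
\]
Since $1-s=x_0+\sigma$, we also have
\[
s\big(x_1x_2+(x_*+\sigma)J\big)=D+J\big(s\sigma-(1-s)x_*\big)=D+J^2 .
\]
Thus $D(z)=0$. Let $y:=z/Z(z)$. Then $N_{12}(y)\ge0$ and $1-pN_{12}(y)=1/Z(z)>0$. The claims about continuity and limits follow from these formulas and from $p\le s$.

It remains to show that $N_{13}(y),N_{23}(y)\ge0$. By continuity, we may assume that $J\ne0$, so that $N_{12}(y)>0$. Then $D(y)=0$ gives $N_{13}(y)N_{23}(y)\ge0$, and it is enough to rule out that both factors are nonpositive. Suppose they equal $-\alpha^2$ and $-\beta^2$, with $\alpha,\beta\ge0$. Then
\[
p\,|N_{123}(y)|=p\sqrt{N_{12}(y)}\,\alpha\beta\le\sqrt p\,\alpha\beta,
\]
and hence
\[
\frac{N_{13}(x)}{Z(z)}=N_{13}(y)+pN_{23}(y)-2pN_{123}(y)\le-\big(\alpha-\sqrt p\,\beta\big)^2 .
\]
This contradicts $N_{13}(x)>0$.
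\end{proof}

\section{Rings of tripods}\label{s:ring}

\subsection{The matrix}
Let $n\ge2$, and let $R=\{v_1,\dots,v_n\}$ and $O=\{o_1,\dots,o_n\}$ be disjoint sets, with indices taken modulo $n$. For each $j$, place a tripod $\tau(r_j,\xi_j,\eta_j)$ on $(v_j,v_{j+1},o_j)$. The gluing $u$ of these tripods is called a \emph{ring}. Let $c:=r_1\cdots r_n$.

Let $U$ be the graph obtained by drawing the $j$-th tripod as a star with a new center $b_j$. It consists of the cycle $v_1b_1\cdots v_nb_n$ and the pendant edges $b_jo_j$. Two distinct terminals $a,b\in R\cup O$ are joined by exactly two paths in $U$. One of them, $\ga_1$, avoids the edge $b_nv_1$, and the other, $\ga_2$, uses it.

Each time a path crosses a star, it selects one of the parameters of that tripod: $r_j$ between $v_j$ and $v_{j+1}$, $\xi_j$ between $v_j$ and $o_j$, and $\eta_j$ between $v_{j+1}$ and $o_j$. Let $g_1$ and $g_2$ be the products of the parameters selected by $\ga_1$ and $\ga_2$.

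Suppose that $|c|<1$, and write $c=\cos\varphi$ with $0<\varphi<\pi$. Define a matrix $\Ga$ on $R\cup O$ by
\begin{equation}\label{eq:Gamma}
\Ga_{aa}:=1,\qquad \Ga_{ab}:=g_1\pm i\,\frac{g_2-cg_1}{\sin\varphi}.
\end{equation}
The sign is $+$ if $\ga_2$, traversed from $a$ to $b$, passes from $b_n$ to $v_1$, and is $-$ otherwise. The matrix $\Ga$ is Hermitian, and
\begin{equation}\label{eq:real}
\re\Ga_{ab}=g_1,\qquad \re\big(e^{\mp i\varphi}\,\Ga_{ab}\big)=g_2 .
\end{equation}

\subsection{Two identities}
For distinct terminals $a,b$, let
\[
N_{ab}(h):=\sum_{\pi}u(\pi)\prod_{B\in\pi,\ a\notin B}\big(1+h(B)\big),
\]
where the sum is over the partitions that have $a$ and $b$ in the same block.

\begin{lemma}\label{l:ring}
We have $Z(u)=1-c^2$. If $|c|<1$, then for all real $h$:
\begin{align}
Z_u(h)&=(1-c^2)\,\det(I+\Ga H),\label{eq:ring1}\\
N_{ab}(h)&=(1-c^2)\,\re\Big(\big[\adj(I+\Ga H)\,\Ga\big]_{ab}\ \Ga_{ba}\Big).\label{eq:ring2}
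\end{align}
\end{lemma}

\begin{proof}
The first identity is polynomial in the $3n$ parameters. The other two are real analytic on the domain $|c|<1$, which is star-shaped and thus connected. It therefore suffices to prove them on a nonempty open set. By \eqref{eq:star}, we may assume that $u$ is the state of the graph $U$ with weights $p_e\in(0,1)$. Then $c$, $g_1$, $g_2$ are the products of $\sqrt{p_e}$ along the cycle, along $\ga_1$, and along $\ga_2$. In particular, $Z(u)=1-c^2$.

Let $w_e=p_e/(1-p_e)$. Define a Hermitian matrix $A$ on $V(U)$ by
\[
A_{aa}=1+\sum_{e\ni a}w_e,\qquad A_{ab}=-w_e\,t_{ab}\quad\text{for an edge }e=ab,
\]
with zeros elsewhere. Here $t_{ab}=1/\sqrt{p_e}$, except that $t_{b_nv_1}$ carries an extra factor $e^{i\varphi}$, and $t_{v_1b_n}$ an extra factor $e^{-i\varphi}$.

Compare the permutation expansions of $\det(A+H)$ and $\det(I+L+H)$. Fixed points contribute equally. The two orientations of the cycle together also contribute equally, since $(e^{i\varphi}+e^{-i\varphi})/c=2$. A transposition along $e$ contributes $-w_e^2/p_e=-w_e^2-w_e$ in place of $-w_e^2$. Hence \eqref{eq:Phi} gives
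\begin{equation}\label{eq:detA}
\det(A+H)=\Phi(h).
\end{equation}
In particular, $\det A=\Phi(0)>0$ and $(A^{-1})_{aa}=\partial_a\Phi(0)/\Phi(0)=1$.

For a path $\ga$ from $a$ to $b$, let $t(\ga)$ be the product of the numbers $t$ along it, and let
\[
\Phi_\ga(h):=w(\ga)\,\partial_{V(\ga)}\Phi(h)=\sum_{F\supseteq\ga}w(F)\prod_{C\not\ni a}\big(1+h(C)\big).
\]
By \eqref{eq:detA}, the derivative here is the principal minor of $A+H$ on the complement of $\ga$. Expanding a cofactor over paths gives
\begin{equation}\label{eq:cof}
\adj(A+H)_{ab}=t(\ga_1)\,\Phi_{\ga_1}(h)+t(\ga_2)\,\Phi_{\ga_2}(h),
\end{equation}
where $t(\ga_1)=1/g_1$ and $t(\ga_2)=e^{\pm i\varphi}/g_2$.

The ratio $\Phi_{\ga_1}(0)/\Phi(0)$ is the probability that $\ga_1$ is open, given that the cycle is not. The set $\ga_1\cup\ga_2$ is the union of $\ga_1$ and the cycle, and it is open with probability $cg_1g_2$. So this ratio equals $(g_1^2-cg_1g_2)/(1-c^2)$, and similarly for $\ga_2$. Therefore
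\[
(A^{-1})_{ab}=\frac{(g_1-cg_2)+e^{\pm i\varphi}(g_2-cg_1)}{1-c^2}=\Ga_{ab}.
\]
Thus $\Ga$ is the principal submatrix of $A^{-1}$ on $R\cup O$.

Now set $h=0$ at the centers $b_j$. Then $Z_u(h)=(1-c^2)\Phi(h)/\Phi(0)$, so \eqref{eq:ring1} follows from \eqref{eq:detA}. Also,
\[
\big[\adj(I+\Ga H)\,\Ga\big]_{ab}=\frac{\adj(A+H)_{ab}}{\Phi(0)},\qquad
N_{ab}(h)=(1-c^2)\,\frac{\Phi_{\ga_1}(h)+\Phi_{\ga_2}(h)}{\Phi(0)} .
\]
By \eqref{eq:real}, we have $\re\big(t(\ga_1)\Ga_{ba}\big)=\re\big(t(\ga_2)\Ga_{ba}\big)=1$. So \eqref{eq:ring2} follows from \eqref{eq:cof}.
\end{proof}

\section{The gluing theorem}\label{s:wheel}

\subsection{Statement}
Let $k\ge2$, and let $x^j$ be a state on $\{v_j,v_{j+1},o\}$ for each $j$ modulo $k$. The gluing of $x^1,\dots,x^k$ is called their \emph{wheel}, and the common terminal $o$ is its \emph{hub}.

\begin{thm}[Gluing theorem]\label{t:wheel}
Let $x^1(t),\dots,x^k(t)$ be normalized admissible states that depend continuously on $t\in[0,1]$ and are trivial at $t=0$. Let $x(t)$ be their wheel, and suppose that $Z(x(t))>0$ for all $t$. Then $Z(x(1))\le1$, and every restriction of $x(1)$ to three terminals is admissible.
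\end{thm}

\subsection{Wheels of tripods}
Keep the notation of Section~\ref{s:ring}. Let $\bar u$ be the wheel formed by the same $n$ tripods, so that $o_1,\dots,o_n$ are replaced by a single hub $o$. A tuple of partitions is acyclic for $\bar u$ if and only if it is acyclic for $u$ and its join \emph{separates} $O$, meaning that $o_1,\dots,o_n$ lie in distinct blocks.

For $S\subseteq O$, let $Y_S$ be the coefficient of the monomial $\prod_{a\in S}h_a$ in $Z_u(h)$. Then
\[
Y_\varnothing=1-c^2,\qquad Y_O=Z(\bar u).
\]
We call the sequence of tripods \emph{subcritical} if $Y_S>0$ for all $S\subseteq O$. The numbers $Y_S$ are polynomials in the values of the $n$ states, so they do not depend on the signs chosen for the parameters.

\begin{lemma}\label{l:wheel}
For a subcritical sequence of tripods, the following hold.
\begin{enumerate}
\item[(i)] $Y_S\ge Y_O$ for all $S\subseteq O$.
\item[(ii)] $Y_O\le\prod_{j\in X}\big(1-\eta_j^2\xi_{j+1}^2\big)$, whenever the pairs $\{j,j+1\}$, $j\in X$, are disjoint.
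\item[(iii)] The polynomial $Z_{\bar u}(h)$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|c|<1$, and \eqref{eq:ring1} gives $Y_S=(1-c^2)\det\Ga_{SS}$. Hence $\Ga_{OO}$ is positive definite with unit diagonal. Fischer's inequality now gives (i). It also gives (ii), since $|\Ga_{o_jo_{j+1}}|\ge|\eta_j\xi_{j+1}|$ by \eqref{eq:real}.

For (iii), define Hermitian matrices on $R$ by
\[
M:=\Ga_{RO}\,\Ga_{OO}^{-1}\,\Ga_{OR},\qquad \Ga':=\Ga_{RR}-M .
\]
The matrix $M$ is positive semidefinite. Write $H_R$ for the diagonal matrix of the variables $h_a$, $a\in R$. We claim that
\begin{equation}\label{eq:wheel}
Z_{\bar u}(h)=Y_O\,\det(I+\Ga'H_R)\,\Big(1+h_o+\tr\big[(H_R^{-1}+\Ga')^{-1}M\big]\Big).
\end{equation}

It is enough to check this for generic real $h$. In the ring $u$, give all variables indexed by $O$ a common value $\la$. In the wheel $\bar u$, the blocks meeting $O$ are merged into one. Its factor is $1+h_o+\sum_ah_a$, where the sum is over the terminals $a\in R$ in these blocks. A partition separates $O$ exactly when $n$ of its blocks meet $O$. Hence
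\begin{equation}\label{eq:coef}
Z_{\bar u}(h)=(1+h_o)\,[\la^n]Z_u+\sum_{a\in R}h_a\sum_{b\in O}[\la^{n-1}]N_{ab}.
\end{equation}

Let $\Lambda:=(I+\la\Ga_{OO})^{-1}$ and $\Ga_\la:=\Ga_{RR}-\la\,\Ga_{RO}\Lambda\Ga_{OR}$. Eliminating the block $O$ gives
\begin{align*}
\det(I+\Ga H)&=\det(I+\la\Ga_{OO})\,\det(I+\Ga_\la H_R),\\
\big[(I+\Ga H)^{-1}\Ga\big]_{RO}&=(I+\Ga_\la H_R)^{-1}\,\Ga_{RO}\,\Lambda .
\end{align*}
As $\la\to\infty$, we have $\la\Lambda\to\Ga_{OO}^{-1}$ and $\Ga_\la\to\Ga'$. By Lemma~\ref{l:ring}, it follows that
\[
[\la^n]Z_u=Y_O\det(I+\Ga'H_R),\qquad
\frac{\sum_{b\in O}[\la^{n-1}]N_{ab}}{[\la^n]Z_u}=\re\big[(I+\Ga'H_R)^{-1}M\big]_{aa}.
\]
The matrix $H_R(I+\Ga'H_R)^{-1}=(H_R^{-1}+\Ga')^{-1}$ is Hermitian, so its product with $M$ has real trace. Substituting into \eqref{eq:coef} proves \eqref{eq:wheel}. Both sides are rational in $h$, so the identity extends to complex $h$.

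Finally, let all variables lie in the open upper half-plane. Then $H_R^{-1}+\Ga'$ has negative definite imaginary part. It is therefore invertible, and its inverse has positive definite imaginary part. So the determinant in \eqref{eq:wheel} is nonzero, and the last factor has positive imaginary part.
\end{proof}

\subsection{Proof of Theorem~\ref{t:wheel}}
Fix $\ve>0$ such that $\ve\big(1+N_{v_jo}(x^j(t))\big)<1$ for all $j$ and $t$. For $0<\delta<1$, let $x^j_\delta(t)$ be obtained from $x^j(t)$ by adding $\delta$ to each of the three numbers $N_{ab}$, keeping the other two coordinates fixed. These states are normalized and strictly admissible. Let $x_\delta(t)$ be their wheel. By compactness, $Z(x_\delta(t))>0$ for all $t$ when $\delta$ is small. It suffices to prove the conclusion for $x_\delta(1)$, and then let $\delta\to0$.

\smallskip\noindent
\emph{Step 1: replacing each state by three tripods.} Fix $j$, and introduce two new terminals $v_j'$ and $v_j''$. In the state $x^j_\delta(t)$, multiply $N_{v_jo}$, $N_{v_jv_{j+1}}$ and $N_{v_jv_{j+1}o}$ by $\ve$, and rename $v_j$ as $v_j''$. The result is normalized and strictly admissible, with $N_{v_j''o}<1$. Lemma~\ref{l:remove}, applied to the pair $v_j''o$, gives a weight $p_j$ and a tripod $y_j$, both continuous in $t$. Let
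\[
\kappa_j:=1-p_jN_{v_j''o}(y_j)>0 .
\]
Consider the three tripods
\begin{align*}
&\tau(\ve^{-1/2},0,0)&&\text{on }(v_j,v_j',o),\\
&\tau(1,\sqrt{p_j},\sqrt{p_j})&&\text{on }(v_j',v_j'',o),\\
&y_j&&\text{on }(v_j'',v_{j+1},o).
\end{align*}
The second one identifies $v_j'$ with $v_j''$, and joins them to $o$ by an edge of weight $p_j$. The first one is an edge $v_jv_j'$ of weight $1/\ve$, which undoes the multiplication by $\ve$. Hence the gluing of the three, restricted to $\{v_j,v_{j+1},o\}$, equals $\kappa_j\,x^j_\delta(t)$.

Doing this for every $j$ gives a sequence of $3k$ tripods. Their wheel $\bar u(t)$ restricts to $\kappa_1\cdots\kappa_k\,x_\delta(t)$. In particular, $Y_O(t)>0$ for all $t$.

\smallskip\noindent
\emph{Step 2: the sequence is subcritical.} First let $t=0$ and $\delta\to0$. By Lemma~\ref{l:remove}, we have $p_j\to0$, and $y_j$ tends to the trivial state. In the limit, $c=0$ and all parameters $\xi,\eta$ vanish, so every $Y_S$ equals $1$. Thus the sequence is subcritical at $t=0$ when $\delta$ is small.

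Fix such a $\delta$. The set of times at which the sequence is subcritical is open in $[0,1]$. It is also closed, because on this set $Y_S(t)\ge\min_{t'}Y_O(t')>0$ by Lemma~\ref{l:wheel}(i). So it contains $t=1$.

\smallskip\noindent
\emph{Step 3: conclusion.} Apply Lemma~\ref{l:wheel}(ii) at $t=1$, pairing the second and third tripods of each triple. This gives $Y_O\le\kappa_1\cdots\kappa_k$, that is, $Z(x_\delta(1))\le1$. By Lemma~\ref{l:wheel}(iii) and Lemma~\ref{l:stable-adm}, all restrictions of $x_\delta(1)$ to three terminals are admissible. \qed

\section{Proofs of the main results}\label{s:proof}

\subsection{Decomposition}
Let $G$ be built on a $3$-tree $K$, and let $e=ab$ be a core edge. By a \emph{piece} we mean a subgraph of $G$ with three distinguished terminals. A piece is \emph{basic} if it is an attachment, or if it consists of its three terminals and at most one core edge. We use two operations on pieces that are edge-disjoint and meet only in their terminals:
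\begin{itemize}
\item (\emph{double}) the union of two pieces with the same terminals;
\item (\emph{triple}) the union of three pieces with terminals $\{v_1,v_2,o\}$, $\{v_2,v_3,o\}$, $\{v_3,v_1,o\}$, where the new terminals are $v_1,v_2,v_3$.
\end{itemize}
In both cases, the new state is a restriction of a wheel, with $k=2$ or $k=3$.

\begin{lemma}\label{l:decomp}
The graph $G-e$, with three terminals that include $a$ and $b$, can be obtained from basic pieces by these two operations.
\end{lemma}

\begin{proof}
Let $T$ be a triangle of $K$ containing $a$ and $b$. The construction of a $3$-tree can be started from any of its triangles. Indeed, this is clear for at most four vertices. A larger $3$-tree has two nonadjacent vertices of degree three, so one of them lies outside $T$, and deleting it leaves a $3$-tree.

Construct $K$ from $T$, and let $T(o)$ be the triangle to which the vertex $o\notin T$ is joined. Adding $o$ creates three triangles, which we declare to be children of $T(o)$. This organizes the triangles of $K$ into a tree with root $T$. Assign each attachment to its triangle, and each core edge other than $e$ to one triangle containing its ends.

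For a triangle $S$, let $G_S$ consist of the vertices of $S$ and of its descendants, together with everything assigned to these triangles. The terminals of $G_S$ are the vertices of $S$. Its other vertices in $K$ are those $o$ for which $T(o)$ is $S$ or a descendant of $S$. For each $o$ with $T(o)=S$, the pieces of the three triangles created by $o$ combine by the triple operation. The results, and the basic pieces assigned to $S$, then combine to $G_S$ by the double operation. Finally, $G_T=G-e$.
\end{proof}

\subsection{Moving the weights}

\begin{prop}\label{p:path}
Let $G$ be built on a $3$-tree. Let $p(t)$, $t\in[0,1]$, be a continuous path in $\rr_{\ge0}^E$ with $p(0)=0$, along which all edges of the attachments have weights in $[0,1)$. Suppose that $Z_G(p(t))>0$ for all $t$. Then $\partial Z_G/\partial p_e\le0$ at $p(1)$, for every core edge $e$.
\end{prop}

\begin{proof}
Let $e=ab$. Build $G-e$ as in Lemma~\ref{l:decomp}, and obtain $G$ by one more double operation. All states of the pieces involved are trivial at $t=0$. A basic piece is admissible at all times, with $0<Z\le1$. This is clear for a piece with at most one edge, and follows from Lemma~\ref{l:Phi} for an attachment.

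Suppose that every piece has $Z>0$ on an interval $[0,t_1]$. We apply Theorem~\ref{t:wheel} to the normalized states, one operation at a time, on each subinterval $[0,t]$. It shows that every piece is admissible on $[0,t_1]$, and that $Z$ of a union is at most the product of the values of $Z$ on its parts. Hence, on this interval, every piece $G'$ satisfies
\[
0<Z_G\le Z_{G'}\le1 .
\]
If there were a first time $t_0$ at which some piece had $Z=0$, then letting $t_1\uparrow t_0$ would give $Z_G(p(t_0))\le0$. So there is no such time, and all pieces are admissible at $t=1$. By \eqref{eq:del}, we conclude that $\partial Z_G/\partial p_e=-N_{ab}(G-e)\le0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:attach} and~\ref{t:main}}
Fix $p_g=w_g/(1+w_g)$ for all edges $g\ne e,f$, and write
\[
Z_G=\alpha-\beta\,p_e-\gamma\,p_f+\delta\,p_ep_f .
\]
Here $\alpha>0$, and $\gamma\ge0$ by \eqref{eq:del}. Let $q\ge0$ satisfy $\gamma q<\alpha$. Starting from the origin, raise the weights of the edges $g\ne e,f$ to their values, and then raise $p_f$ to $q$, keeping $p_e=0$. Along this path $Z_G>0$. So Proposition~\ref{p:path} gives $\beta-\delta q\ge0$.

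If $\gamma>0$, let $q\to\alpha/\gamma$. If $\gamma=0$, let $q\to\infty$ to get $\delta\le0$. In both cases,
\[
\beta\gamma-\alpha\delta\ge0 .
\]
Now let $p_e=w_e/(1+w_e)$ and $p_f=w_f/(1+w_f)$. The forests containing neither edge, only $e$, only $f$, and both edges have total weights
\begin{gather*}
(1-p_e)(1-p_f)\,\alpha,\qquad p_e(1-p_f)(\alpha-\beta),\\
(1-p_e)p_f\,(\alpha-\gamma),\qquad p_ep_f\,(\alpha-\beta-\gamma+\delta),
\end{gather*}
respectively. Therefore,
\[
\PP(e\in F)\,\PP(f\in F)-\PP(e,f\in F)=\frac{p_e(1-p_e)\,p_f(1-p_f)}{Z_G^2}\,(\beta\gamma-\alpha\delta)\ge0 .
\]
This proves Theorem~\ref{t:attach}. After adding isolated vertices, a graph of treewidth at most three is built on a $3$-tree with no attachments. This proves Theorem~\ref{t:main}. \qed

\subsection{Proof of Theorem~\ref{t:mono}}
The set $\Omega_G$ is connected and relatively open in $\rr_{\ge0}^E$, so it is path connected. The first claim is now Proposition~\ref{p:path}. For the second, move along the segment from $p$ to $p'$. As long as we stay in $\Omega_G$, the value of $Z_G$ is at least $Z_G(p)>0$. Hence we never leave $\Omega_G$. \qed

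\subsection{Proof of Corollary~\ref{c:Gar}}
For $z\in(-1,\infty)^E$, let $p_e=1/(1+z_e)$. Then $Q_G(z)=Z_G(p)\prod_e(1+z_e)$. Let $\mathcal C$ be the set of those $z$ for which $p\in\Omega_G$. It is open and nonempty, and $Q_G>0$ on it. By Theorem~\ref{t:mono}, it is closed under adding nonnegative vectors, and is thus connected.

The same theorem gives $Q_G(z)\le\prod_e(1+z_e)$ on $\mathcal C$. So a limit point of $\mathcal C$ at which $Q_G>0$ has all coordinates greater than $-1$, and therefore lies in $\mathcal C$. Hence $\mathcal C$ is a connected component of $\{Q_G>0\}$. \qed

\subsection{Proof of Corollary~\ref{c:order}}
We use the following special case of \cite[Thm~1.1]{FM}. Let $Q$ be a multiaffine G\aa rding polynomial, and let $g(s)=Q(s,\dots,s)$. Then for each nonzero derivative $g^{(j)}$, $j\ge0$, the set $\{g^{(j)}>0\}$ has a component unbounded to the right, and these components increase with $j$.

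For $Q=Q_G$, we have $g(s)=\sum_k\rI(k)s^{m-k}$. Its derivatives are positive multiples of
\[
A_k(s):=\sum_{j=0}^k\binom kj\,\ri(j)\,s^{k-j},\qquad 0\le k\le m .
\]
Here $A_k'=kA_{k-1}$ and $A_1(s)=s+1$. So for $k\ge1$, the component of $A_k$ is a ray $(\rho_k,\infty)$, where $A_k(\rho_k)=0$ and $-1=\rho_1\le\dots\le\rho_m$. Since the coefficients are nonnegative, $\rho_m\le0$. Iterating $A_k(s)=k\int_{\rho_k}^sA_{k-1}$ gives
\[
\ri(k)=A_k(0)=k!\cdot\operatorname{vol}\big\{s_1\le\dots\le s_k\le0\,:\,s_j\ge\rho_j\text{ for all }j\big\}.
\]
Now take $\theta_j=1+\rho_j$. \qed

\section{Historical remarks}\label{s:hist}

\subsection{}\label{ss:hist-NC}
For spanning trees, negative correlation is Rayleigh's monotonicity law for electrical networks. For uniform forests, Grimmett and Winkler \cite{GW} checked \eqref{eq:NC} on all graphs with at most eight vertices. The weighted inequality is preserved by series-parallel extensions and by $2$-sums \cite{SW,Coc,Wag}. Erickson \cite{Eri} found a sum of squares formula for series-parallel graphs.

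Uniform forests in large complete graphs were treated by Stark \cite{Sta}, in all complete graphs by Gupta \cite{Gup}, and in complete bipartite graphs by Cao and Fu \cite{CF}. The last paper also reports an earlier result for uniform forests in wheels. See \cite{CR} for large weights.

For all graphs, \eqref{eq:NC} holds up to a factor of two \cite{BH}, see also \cite{HSW}. This factor was lowered by Leake and Li \cite{LL} and by Purbhoo \cite{Pur}.

\subsection{}
Both \cite{LL} and \cite{Pur} attach stable polynomials to forests. The cancellation of vertices against edges in Lemma~\ref{l:Phi} is the one in \cite{Pur}. The stability in that lemma requires $w\ge0$. Our weights $p_e>1$ correspond to $w_e<-1$, for which the operators in \eqref{eq:Phi} do not preserve stability. This is why Sections~\ref{s:ring} and~\ref{s:wheel} are needed.

\subsection{}
Following a polynomial along its component of positivity is a familiar device for the independence polynomial, see Shearer \cite{She} and Scott and Sokal \cite{SS}. That monotonicity on such a component implies negative correlation is due to Fang and Ma \cite{FM}.

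Recording cycles by phases in a Laplacian goes back to Forman \cite{For} and Kenyon \cite{Ken}. We were led to \eqref{eq:ring2} by the Ward identities of the sigma model for forests, see \cite{BCHS}. An inequality of the same shape as $D\ge0$, with a larger constant, was proved for ordinary percolation by Gladkov \cite{Gla}.

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}
The number three enters our proof through Lemma~\ref{l:remove}. On three terminals, a single inequality lets us replace an arbitrary subgraph by a model with one cycle, and that cycle passes through the hub. We know of no such model on four terminals. We make no claim that Theorem~\ref{t:mono} extends to larger treewidth. Note that Conjecture~\ref{conj:NC} asks for less, since only one weight has to leave $[0,1]$.

\subsection{}
Equality holds in \eqref{eq:NC} when $e$ and $f$ lie in different blocks. Are there other equality cases in treewidth three? Our proof takes limits, and so does not give equality conditions of the kind found in \cite{CP}.

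\subsection{}
Does the analogue of Theorem~\ref{t:main} hold for the random-cluster model with $0<q<1$? The decomposition in Lemma~\ref{l:decomp} applies unchanged, but one would need a replacement for \eqref{eq:Adm}.

\begin{thebibliography}{ALOV}

\bibitem[AHK]{AHK} K.~Adiprasito, J.~Huh and E.~Katz, Hodge theory for combinatorial geometries, \emph{Ann. of Math.} \textbf{188} (2018), 381--452.

\bibitem[ALOV]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, \emph{Proc. AMS} \textbf{152} (2024), 1969--1981.

\bibitem[BCHS]{BCHS} R.~Bauerschmidt, N.~Crawford, T.~Helmuth and A.~Swan, Random spanning forests and hyperbolic symmetry, \emph{Comm. Math. Phys.} \textbf{381} (2021), 1223--1261.

\bibitem[Bod]{Bod} H.~L.~Bodlaender, A partial $k$-arboretum of graphs with bounded treewidth, \emph{Theoret. Comput. Sci.} \textbf{209} (1998), 1--45.

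\bibitem[Br\"a]{Bra} P.~Br\"and\'en, Polynomials with the half-plane property and matroid theory, \emph{Adv. Math.} \textbf{216} (2007), 302--320.

\bibitem[BH]{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, \emph{Ann. of Math.} \textbf{192} (2020), 821--891.

\bibitem[CF]{CF} Y.~Cao and H.~Fu, Negative edge correlation in complete bipartite graphs, arXiv:2610.36749.

\bibitem[CP]{CP} S.~H.~Chan and I.~Pak, Log-concave poset inequalities, arXiv:2110.10740.

\bibitem[\c{C}R]{CR} R.~A.~\c{C}i\c{c}eksiz and M.~Ravichandran, Negative correlations for forests and the $q<1$ random cluster model, arXiv:2610.00549.

\bibitem[Coc]{Coc} C.~C.~Cocks, Correlated matroids, \emph{Combin. Probab. Comput.} \textbf{17} (2008), 511--518.

\bibitem[Eri]{Eri} A.~Erickson, Sums of squares and negative correlation for spanning forests of series parallel graphs, arXiv:1008.3660.

\bibitem[FM]{FM} H.~Fang and B.~Ma, G\aa rding polynomials, arXiv:2604.27755.

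\bibitem[For]{For} R.~Forman, Determinants of Laplacians on graphs, \emph{Topology} \textbf{32} (1993), 35--46.

\bibitem[Gla]{Gla} N.~Gladkov, Percolation inequalities and decision trees, preprint (2024).

\bibitem[GW]{GW} G.~R.~Grimmett and S.~N.~Winkler, Negative association in uniform forests and connected graphs, \emph{Random Structures Algorithms} \textbf{24} (2004), 444--460.

\bibitem[Gup]{Gup} A.~Gupta, Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$, arXiv:2609.26134.

\bibitem[HSW]{HSW} J.~Huh, B.~Schr\"oter and B.~Wang, Correlation bounds for fields and matroids, \emph{J. Eur. Math. Soc.} \textbf{24} (2022), 1335--1351.

\bibitem[Kahn]{Kahn} J.~Kahn, A normal law for matchings, \emph{Combinatorica} \textbf{20} (2000), 339--391.

\bibitem[Ken]{Ken} R.~Kenyon, Spanning forests and the vector bundle Laplacian, \emph{Ann. Probab.} \textbf{39} (2011), 1983--2017.

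\bibitem[LL]{LL} J.~Leake and A.~Li, Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model, arXiv:2611.05228.

\bibitem[LS]{LS} E.~H.~Lieb and A.~D.~Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, \emph{Comm. Math. Phys.} \textbf{80} (1981), 153--179.

\bibitem[Pem]{Pem} R.~Pemantle, Towards a theory of negative dependence, \emph{J. Math. Phys.} \textbf{41} (2000), 1371--1390.

\bibitem[Pur]{Pur} K.~Purbhoo, Negative correlation for spanning forests, arXiv:2612.21051.

\bibitem[SS]{SS} A.~D.~Scott and A.~D.~Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} \textbf{118} (2005), 1151--1261.

\bibitem[SW]{SW} C.~Semple and D.~Welsh, Negative correlation in graphs and matroids, \emph{Combin. Probab. Comput.} \textbf{17} (2008), 423--435.

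\bibitem[She]{She} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica} \textbf{5} (1985), 241--245.

\bibitem[Sta]{Sta} D.~Stark, The edge correlation of random forests, \emph{Ann. Comb.} \textbf{15} (2011), 529--539.

\bibitem[Wag1]{Wag} D.~G.~Wagner, Negatively correlated random variables and Mason's conjecture for independent sets in matroids, \emph{Ann. Comb.} \textbf{12} (2008), 211--239.

\bibitem[Wag2]{Wag2} D.~G.~Wagner, Multivariate stable polynomials: theory and applications, \emph{Bull. AMS} \textbf{48} (2011), 53--84.

\end{thebibliography}

\end{document}
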